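# ON THE UNIQUENESS OF HT CARTAN SUBALGEBRAS IN TYPE II₁ FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Popa's theorem on the uniqueness, up to unitary conjugacy, of HT Cartan subalgebras in a type II₁ factor. The theorem is obtained in its full form, without separability, and including the assertion that the maximal abelian subalgebras involved are automatically Cartan. Both the conjugacy and the Cartan property come from one elementary lemma on finite partitions of the identity, applied twice. This lemma replaces the intertwining-by-bimodules theorem, Kadison's diagonalization theorem, and the Popa–Shlyakhtenko characterization of Cartan subalgebras.

**Content**

0. Introduction
1. Preliminaries
2. Intertwiners from finite partitions
3. Uniqueness of HT Cartan subalgebras

## 0. Introduction.

This paper concerns a type II₁ factor $M$ with two abelian von Neumann subalgebras $A, A_0$, such that $A$ and $B=A_0'\cap M$ are maximal abelian. Suppose $M$ has the Haagerup property relative to $A$, and $A_0\subset M$ is rigid. The main result of Popa's paper ([Po1], Theorem 6.2) states that $A$ and $B$ are then Cartan subalgebras, conjugate by a unitary element of $M$. It makes Gaboriau's $\ell^2$-Betti numbers ([G]) into invariants of such factors, and it led to the first II₁ factors with trivial fundamental group. We give a simpler proof of this theorem.

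The proof in ([Po1]) starts with a brief argument that plays the compact approximation of the identity against the rigidity of $A_0$. Most of the work lies in turning the resulting estimate into a unitary element, and goes as follows.

- (a) A convexity argument, going back to Christensen ([Chr]), gives a finite projection commuting with $A_0$ in the basic construction $\langle M,A\rangle$.
- (b) Kadison's diagonalization theorem ([K]) gives an abelian projection under it.
- (c) This projection is pulled down to an unbounded intertwiner, whose polar part lies in $M$.
- (d) A second application of ([K]) moves the support of the polar part into $A$.
- (e) Property H and rigidity are shown to pass to corners, so that the construction can be repeated.
- (f) Separately, $A$ is shown to be quasi-regular, and hence Cartan by a theorem of Popa and Shlyakhtenko ([PoSh]).

Steps (a)–(c) later became the intertwining-by-bimodules theorem ([Po3]). The subsequent treatments that we know of, such as ([V], Appendix C), ([BO], Appendix F) and ([AP]), streamline this route. They still pass through a bimodule of finite dimension, and then through abelian projections in a finite type I algebra. See also ([Po2]) for the case needed for the fundamental group, and ([ChiP], Appendix A) for an extension to further crossed products, which uses the same conjugacy criterion.

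We use none of (a)–(f). For $x\in M$, we consider the number
$$
c(x)=\inf_P\ \sum_{p\in P}\|E_A(x^*px)\|_2^2 ,
$$
where $P$ runs over the finite partitions of $1$ in $A_0$. Under the above hypotheses, a Cauchy–Schwarz inequality gives $c(x)>0$ for every $x\neq 0$. We then cut $x$ by a suitable projection $f\in A_0$. For $p\le f$, we let $\theta(p)\in A$ be the projection on which $E_A(x^*px)$ exceeds half of $E_A(x^*fx)$. The sums $\sum_{p\in P}px\theta(p)$ converge, as the partition $P$ of $f$ is refined, to an element $y\ne0$ with $yAy^*\subset B$. A one-line computation allows the same construction to be applied to $y^*$, and this gives both inclusions at once.

The resulting partial isometry lies in the weakly closed $B$–$A$ bimodule generated by $x$. Since $x$ is arbitrary, there is no need to pass to corners, and the Cartan property follows together with the conjugacy. All the intertwiners are bounded from the start.

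Several ingredients have earlier sources. The use of rigidity against compactness in 3.1 is Popa's ([Po1], 1.1.2 and 6.2), and we only adapt it to the quantity $c(x)$. The maximality argument in 2.4 is of a standard kind ([Dy], [Po1]). Studying maximal abelian subalgebras through finite partitions goes back to ([Po4]). In measure-theoretic terms, $c(x)$ detects the atoms of a disintegrated measure. The principle that such atoms produce normalizing elements is found in ([FM], [PoSh]) and, most explicitly, in Mukherjee's work ([Mu]). That paper is the closest in spirit to Section 2, and uses direct integrals and measurable selection in separable factors. A related description of the normalizing algebra, based on (a)–(c), is due to Chifan ([Chi]). Finally, singling out a point because it carries more than half of a measure is a familiar device. Our contribution is the construction in 2.2 and its two-fold use in 2.3. It relies on commutativity, and is no substitute for ([Po3]) in the case of general subalgebras.

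Section 1 recalls the definitions and some textbook facts. Section 2 proves a conjugacy criterion in terms of $c(x)$, working entirely inside $M$. Section 3 verifies the criterion and deduces the theorem. From ([Po1]) we take only the definitions.

## 1. Preliminaries.

**1.1. Notation.** Throughout, $M$ is a type II₁ factor, not necessarily separable, with normalized trace $\tau$. Von Neumann subalgebras $D\subset M$ are unital, and $E_D$ is the $\tau$-preserving conditional expectation onto $D$. We regard $M$ as a subspace of $L^2(M)$ and let it act there by left multiplication. Right multiplication by $a\in M$ is denoted $R(a)$.

For $X\subset M$, we write $[X]$ for the $\sigma$-weakly closed linear span of $X$. Closed balls of $M$ are complete for $\|\ \|_2$. On such a ball, products and adjoints are $\|\ \|_2$-continuous, and $\|\ \|_2$-convergence implies $\sigma$-weak convergence.

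A *partition* of a projection $f$ in an abelian algebra $C$ is a finite set of mutually orthogonal projections of $C$ with sum $f$. The partitions of $f$ are directed by refinement.

A maximal abelian subalgebra $A\subset M$ is *Cartan* if its normalizer $\mathcal N(A)=\{u\in\mathcal U(M)\mid uAu^*=A\}$ generates $M$.

**1.2. The basic construction.** This paragraph is needed only to state property H and to prove 3.1. Let $A\subset M$ be abelian and let $e_A$ be the projection of $L^2(M)$ onto $L^2(A)$. We use the following standard facts ([J], [BO], [AP]). The von Neumann algebra $\langle M,A\rangle$ generated by $M$ and $e_A$ equals $R(A)'$, so its center is $R(A)$. It has a normal faithful semifinite trace $Tr$, and
$$
e_Aye_A=E_A(y)e_A,\qquad Tr(e_ASe_A)=\langle S1,1\rangle,\qquad \forall y\in M,\ S\in\langle M,A\rangle. \tag{1.2.1}
$$

Let $\mathcal J\subset\langle M,A\rangle$ be the norm-closed ideal generated by the finite projections. The operators with finite right support form a dense ideal of $\mathcal J$. Thus, for $T\in\mathcal J$ and $\varepsilon>0$, there is a finite projection $F$ with $\|T(1-F)\|\le\varepsilon$.

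A finite projection may have infinite trace, but the following holds.

(1.2.2). *If $F\in\langle M,A\rangle$ is a finite projection, then the projections $q\in A$ with $Tr(FR(q))<\infty$ increase to $1$.*

We recall the argument. The central projections $z$ with $Tr(Fz)<\infty$ are upward directed. Suppose the complement $z_0$ of their supremum is non-zero. Then $Fz_0\neq0$, so there is a projection $0\ne G\le Fz_0$ of finite trace. Since $F$ is finite, a maximal orthogonal family of subprojections of $F$ equivalent to $G$ is finite, say $G_1,\dots,G_n$. By maximality and the comparison theorem, there is a central projection $0\neq z\le z_0$ with $(F-\sum_i G_i)z\precsim Gz$. Then $Tr(Fz)\le(n+1)Tr(G)<\infty$, a contradiction.

**1.3. Property H, rigidity and HT subalgebras.** These are the definitions of ([Po1], 2.1, 4.2.1 and 6.1), with rigidity in the form of condition 4.1.2° there.

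*1.3.1.* $M$ has *property H relative to* $A$ if there is a net of normal, completely positive, $A$-bimodular maps $\phi_\alpha:M\to M$ such that:

- $\tau\circ\phi_\alpha\le\tau$;
- each $\phi_\alpha$ extends to an operator $T_{\phi_\alpha}$ on $L^2(M)$ that belongs to $\mathcal J$;
- $\|\phi_\alpha(x)-x\|_2\to0$ for all $x\in M$.

*1.3.2.* An inclusion $A_0\subset M$ is *rigid* if for every $\varepsilon>0$ there are a finite set $X\subset M$ and $\delta>0$ with the following property. If $\phi:M\to M$ is normal and completely positive, with $\phi(1)\le1$, $\tau\circ\phi\le\tau$ and $\|\phi(x)-x\|_2\le\delta$ for all $x\in X$, then $\|\phi(b)-b\|_2\le\varepsilon$ for all $b$ in the unit ball of $A_0$.

*1.3.3.* A Cartan subalgebra $A\subset M$ is *HT* if $M$ has property H relative to $A$, and $A$ contains a von Neumann subalgebra $A_0$ with $A_0\subset M$ rigid and $A_0'\cap M\subset A$. As $A$ is abelian, the last condition means $A_0'\cap M=A$.

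## 2. Intertwiners from finite partitions.

*2.1. Definition.* For abelian von Neumann subalgebras $C,D\subset M$ and $x\in M$, we put
$$
c(x;C,D)=\inf_P\ \sum_{p\in P}\|E_D(x^*px)\|_2^2,
$$
the infimum being taken over the partitions $P$ of $1$ in $C$.

**2.2. Lemma.** *If $c(x;C,D)>0$, then there is a non-zero $y\in[CxD]$ with $yDy^*\subset C'\cap M$.*

*Proof.* For a projection $p\in C$, put $h(p)=E_D(x^*px)$. Then $h$ is additive on orthogonal projections, and $0\le h(p)\le\|x\|^2$. For a projection $f\in C$, let $c_f$ be the infimum of $\sum_{p\in P}\tau(h(p)^2)$ over the partitions $P$ of $f$ in $C$. By hypothesis $c_1>0$, so there is a partition $P_0$ of $1$ with
$$
\sum_{f\in P_0}\tau(h(f)^2)<2c_1\le2\sum_{f\in P_0}c_f .
$$
The second inequality holds because partitions of the various $f\in P_0$ together form a partition of $1$. We can therefore fix $f\in P_0$ with
$$
\tau(h(f)^2)<2c_f. \tag{2.2.1}
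$$

For each projection $p\le f$ in $C$, define the spectral projection
$$
\theta(p)=\chi_{(0,\infty)}\big(2h(p)-h(f)\big)\in D .
$$
Since $D$ is abelian, $p'\le p$ implies $\theta(p')\le\theta(p)$. Also, $pp'=0$ implies $h(p)+h(p')\le h(f)$, and hence $\theta(p)\theta(p')=0$.

For a partition $P$ of $f$, the map $\Pi_P:\xi\mapsto\sum_{p\in P}p\,\xi\,\theta(p)$ is an orthogonal projection on $L^2(M)$. By the monotonicity of $\theta$, these projections decrease as $P$ is refined. So the net
$$
x_P=\Pi_Px=\sum_{p\in P}px\theta(p)
$$
converges in $L^2(M)$. Moreover,
$$
x_P^*x_P=\sum_{p\in P}\theta(p)x^*px\theta(p)\le\|x\|^2, \tag{2.2.2}
$$
because the $\theta(p)$ are mutually orthogonal. The limit $y$ thus belongs to $M$, and in fact to $[CxD]$.

We show that $y\ne0$. Considering $\theta(p)$ and $1-\theta(p)$ separately, we get
$$
h(p)^2\le\|x\|^2h(p)\theta(p)+\tfrac12h(p)h(f).
$$
By (2.2.2), $\|x_P\|_2^2=\sum_{p\in P}\tau(h(p)\theta(p))$. Taking traces and summing over $p\in P$ gives
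$$
c_f\le\|x\|^2\|x_P\|_2^2+\tfrac12\tau(h(f)^2).
$$
This inequality passes to the limit, so $y\neq0$ by (2.2.1).

Finally, let $d\in D$ and let $r\in C$ be a projection. Since the $\theta(p)$ are mutually orthogonal and commute with $d$,
$$
x_Pdx_P^*=\sum_{p\in P}px\theta(p)dx^*p .
$$
This element commutes with $r$ as soon as $P$ refines $\{fr,\,f(1-r)\}$. Hence its limit $ydy^*$ commutes with $r$. Q.E.D.

In the rest of this section, $A\subset M$ is maximal abelian, and $C\subset M$ is an abelian von Neumann subalgebra such that $B=C'\cap M$ is abelian. Note that $C\subset B$. Let $\mathcal V$ be the set of non-zero partial isometries $v\in M$ satisfying
$$
vAv^*\subset B,\qquad v^*Bv\subset A .
$$
In particular, $v^*v\in A$ and $vv^*\in B$ for $v\in\mathcal V$.

**2.3. Proposition.** *If $c(x;C,A)>0$, then $[BxA]$ contains an element of $\mathcal V$.*

*Proof.* By 2.2, there is a non-zero $y\in[BxA]$ with $yAy^*\subset B$. For any partition $Q$ of $1$ in $A$, we then have
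$$
\sum_{q\in Q}\|E_B(yqy^*)\|_2^2=\sum_{q\in Q}\|yqy^*\|_2^2=\sum_{q\in Q}\|qy^*yq\|_2^2\ge\sum_{q\in Q}\|qE_A(y^*y)\|_2^2=\|E_A(y^*y)\|_2^2 .
$$
Thus $c(y^*;A,B)>0$, and 2.2 applies again. Taking the adjoint of the element it provides, we get a non-zero $z\in[ByA]\subset[BxA]$ with $z^*Bz\subset A'\cap M=A$.

The first inclusion has not been lost. Indeed, $\xi A\eta^*\subset B$ for all $\xi,\eta\in ByA$. By linearity and separate $\sigma$-weak continuity, the same holds for all $\xi,\eta\in[ByA]$. In particular, $zAz^*\subset B$.

Let $z=v|z|$ be the polar decomposition. Since $z^*z\in A$, the contractions $z(|z|+1/n)^{-1}$ lie in $zA$ and satisfy the same two inclusions as $z$. They converge to $v$ in $\|\ \|_2$, so $v\in\mathcal V\cap[BxA]$. Q.E.D.

**2.4. Theorem.** *Assume $c(x;C,A)>0$ for all non-zero $x\in M$. Then:*

*1°. There is a unitary element $u\in M$ with $uAu^*=B$. Moreover, given $v\in\mathcal V$, one can choose $u$ so that $v=uv^*v$.*

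*2°. $A$ and $B$ are Cartan subalgebras of $M$.*

*Proof.* 1°. By 2.3, $\mathcal V$ is non-empty. Given $v\in\mathcal V$, choose a maximal family $\{v_i\}_i\subset\mathcal V$ that contains $v$ and has mutually orthogonal initial projections and mutually orthogonal final projections. Put $u=\sum_iv_i$, so that $v=uv^*v$. The initial projections lie in the abelian algebra $A$, and the final projections lie in the abelian algebra $B$. Therefore $v_iAv_j^*=0=v_i^*Bv_j$ for $i\ne j$, which gives $u\in\mathcal V$.

The projections $e=1-u^*u\in A$ and $f=1-uu^*\in B$ have the same trace. If they are non-zero, then there is a non-zero $x\in fMe$, because $M$ is a factor. By 2.3, $[BxA]\subset fMe$ contains an element of $\mathcal V$, contradicting maximality. So $u$ is unitary, and $uAu^*=B$.

2°. Let $N=\mathcal N(A)''$, and fix a unitary element $u_0$ with $u_0Au_0^*=B$. If $N\ne M$, there is a non-zero $x\in M$ with $E_N(x)=0$. By 2.3, there is $v\in\mathcal V$ lying in $[Bu_0xA]=u_0[AxA]$. Since $E_N$ is normal and $A$-bimodular, $E_N(u_0^*v)=0$.

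On the other hand, by 1° we can write $v=uv^*v$, with $u$ unitary and $uAu^*=B$. Then $u_0^*v=(u_0^*u)v^*v\in\mathcal N(A)A\subset N$. This forces $v=0$, a contradiction. So $A$ is Cartan, and so is its conjugate $B$. Q.E.D.

## 3. Uniqueness of HT Cartan subalgebras.

It remains to check the hypothesis of 2.4.

**3.1. Lemma.** *Let $A\subset M$ be maximal abelian, with $M$ having property H relative to $A$. Let $A_0\subset M$ be an abelian von Neumann subalgebra with $A_0\subset M$ rigid. Then $c(x;A_0,A)>0$ for all non-zero $x\in M$.*

*Proof.* We may assume $\|x\|_2=1$. Let $\phi=\phi_\alpha$ be one of the maps in 1.3.1. By bimodularity, $\phi(1)\in A'\cap M=A$, and $\tau(\phi(1)q)=\tau(\phi(q))\le\tau(q)$ for every projection $q\in A$. Hence $\phi(1)\le1$.

By Stinespring's theorem, $\phi=V^*\pi(\cdot)V$ for some representation $\pi$ of $M$ and some contraction $V$ defined on $L^2(M)$. Consequently $\phi(y)^*\phi(y)\le\phi(y^*y)$ for all $y\in M$, so $\|T_\phi\|\le1$. The vector $\eta=\pi(x)V1-Vx$ satisfies
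$$
\|\eta\|^2\le2-2\,\mathrm{Re}\langle\phi(x),x\rangle\le2\|\phi(x)-x\|_2 ,
$$
and $V^*\pi(u)\eta=\phi(ux)-\phi(u)x$ for $u\in\mathcal U(A_0)$. Thus
$$
\|\phi(ux)-ux\|_2\le\big(2\|\phi(x)-x\|_2\big)^{1/2}+\|x\|\,\|\phi(u)-u\|_2 .
$$
By rigidity, the right-hand side tends to $0$ along the net, uniformly in $u\in\mathcal U(A_0)$. We fix $\phi$ such that
$$
\|\phi(ux)\|_2\ge3/4,\qquad\forall u\in\mathcal U(A_0). \tag{3.1.1}
$$

Choose a finite projection $F\in\langle M,A\rangle$ with $\|T_\phi(1-F)\|\le1/4$. Then $\|F(ux)\|_2\ge\|T_\phi F(ux)\|_2\ge1/2$. By (1.2.2), there is a projection $q\in A$ such that $\|x(1-q)\|_2\le1/4$ and the projection $G=FR(q)$ has finite trace. It satisfies
$$
\|G(ux)\|_2=\|F(uxq)\|_2\ge1/4,\qquad\forall u\in\mathcal U(A_0). \tag{3.1.2}
$$

Now let $P$ be a partition of $1$ in $A_0$, and put $K_P=\sum_{p\in P}pxe_Ax^*p$. By (1.2.1),
$$
Tr(GK_P)=\sum_{p\in P}\|G(px)\|_2^2,\qquad Tr(K_P^2)=\sum_{p\in P}\|E_A(x^*px)\|_2^2 .
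$$
The first sum is the average of $\|G(ux)\|_2^2$ over the unitaries $u=\sum_{p\in P}\pm p$, taken over all choices of signs. So (3.1.2) and the Cauchy–Schwarz inequality for $Tr$ give
$$
1/16\le Tr(GK_P)\le Tr(G)^{1/2}\,Tr(K_P^2)^{1/2}.
$$
Since $G$ does not depend on $P$, we obtain $c(x;A_0,A)\ge(256\,Tr(G))^{-1}>0$. Q.E.D.

**3.2. Theorem** (Popa; [Po1], 6.2). *Let $A,A_0$ be abelian von Neumann subalgebras of a type II₁ factor $M$, with $A$ and $A_0'\cap M$ maximal abelian. Suppose $M$ has property H relative to $A$ and the inclusion $A_0\subset M$ is rigid. Then:*

*1°. There is $u\in\mathcal U(M)$ with $u(A_0'\cap M)u^*=A$, and hence $uA_0u^*\subset A$.*

*2°. $A$ and $A_0'\cap M$ are HT Cartan subalgebras of $M$.*

*In particular, any two HT Cartan subalgebras of a type II₁ factor are unitarily conjugate.*

*Proof.* By 3.1, Theorem 2.4 applies with $C=A_0$. It gives 1°, and shows that $A$ and $A_0'\cap M$ are Cartan. The algebra $uA_0u^*\subset A$ is rigid in $M$ and has relative commutant $A$. So $A$ is HT, and then so is $A_0'\cap M=u^*Au$.

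For the last assertion, let $A_1,A_2$ be HT Cartan subalgebras. Apply 1° with $A=A_2$ and with $A_0\subset A_1$ as in 1.3.3. Q.E.D.

**3.3. Remarks.** 1°. Rigidity entered only through (3.1.1). If $A_0=A$, then $\phi(ux)=u\phi(x)$, so (3.1.1) holds without it. The same proof therefore shows that a maximal abelian subalgebra relative to which $M$ has property H is Cartan ([Po1], 3.4).

2°. The operator $K_P$ is an average of conjugates of $xe_Ax^*$ by unitaries of $A_0$. As $P$ is refined, it converges in $L^2(\langle M,A\rangle,Tr)$ to the element of minimal norm in the closed convex hull of all such conjugates, and $c(x;A_0,A)$ is the square of that norm. Thus $c(1;A_0,A)>0$ is a reformulation of condition 1° in ([Po1], Theorem A.1). Lemma 2.2 and Proposition 2.3 give a direct proof of the difficult implication of that theorem.

3°. The construction in 2.2 is easy to visualize when $M$ is replaced by the $n\times n$ matrices and $C=D$ is the diagonal algebra. Then $c(x;C,D)=n^{-1}\sum_{i,j}|x_{ij}|^4$. After discarding some rows, the construction keeps the entries that carry more than half of the squared length of their column. There is at most one of these in each column. The second application, in 2.3, does the same for the rows, and leaves a weighted partial permutation matrix.
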